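\documentclass[amsmath,amssymb,aps,preprint]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Drude Bounds on Conductance and Localization Length in Disordered Multichannel Tight-binding Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization length $\xi$ of a wire with inequivalent channels has been
estimated by the sum $S$ of the channel mean free paths $\ell_i$. We replace
this estimate by inequalities which hold in the weak disorder limit for
time-reversal invariant wires with any number of channels, however unequal or
poorly mixed. The Drude-Boltzmann conductance minus the mean Landauer
conductance is shown to be an exact sum of squares. Hence
$\langle g\rangle\le 2S/(L+2\ell_{\min})$ at every length $L$. We further prove
that $2\ell_{\max}<\xi\le 4S+2(\ell_{\max}-\ell_{\min})$, where the coefficient
4 cannot be lowered, and that the $m$ smallest Lyapunov exponents add up to at
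least $m^2/8S$. The mean conductance decays exponentially beyond a fixed
multiple of $S$, with constants independent of the wire.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Following his scattering matrix studies of two- and three-chain
systems\cite{H1}, Heinrichs\cite{H} (referred to below as H) assigned a mean
free path $\ell_i$ to each of the $N_c$ conducting channels of a tight-binding
wire. He set the resulting Drude conductance equal to the conductance quantum,
as Thouless\cite{T} had done for a single mean free path, and found
\begin{equation}\label{add}
\xi\sim S\equiv\sum_{i=1}^{N_c}\ell_i\quad .
\end{equation}
This argument extends Ohm's law to lengths where interference is not a small
correction. It fixes no constant, and it does not tell us for which wires
(\ref{add}) is true.

The controlled results known to us require special couplings between the
channels. The maximum entropy, or DMPK, theory\cite{DMPK,Be} assumes isotropy.
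Its microscopic derivations, and the proof of Ohm's law based on them, pass to
a limit of equal velocities\cite{BD,BBD}. For the Anderson tube of $N$ chains
with disorder strength $\lambda$, Schulz-Baldes\cite{SB} expressed $1/\xi$
through unknown channel weights and proved $1/\xi\ge\lambda^2/8N+O(\lambda^3)$.
Explicit values for these weights rest on a random phase hypothesis\cite{RS}.
Beyond weak disorder, Yin\cite{Y}, building on work of Drogin, has identified
the localization scale of wide wires whose slices are Gaussian unitary
matrices. Grabsch\cite{G} has obtained the exact Lyapunov spectrum for
equivalent channels with isotropic white noise, and points to anisotropic
channels as an unsolved case.

Our purpose is to find what remains of (\ref{add}) when nothing is assumed
about the velocities or about the mixing of the channels. We consider
time-reversal invariant wires in the limit $\lambda\to0$ at fixed cross
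section, and measure the conductance $g$ in units of $2e^2/h$. With $g_B$ the
conductance given by the Boltzmann equation, we prove that for all $N_c$ and $L$
\begin{gather}
\langle g(L)\rangle\le g_B(L)\le\frac{2S}{L+2\ell_{\min}}\quad ,\qquad
\langle g(L)\rangle\le C\,\frac SL\,e^{-cL/S}\quad ,\label{res1}\\
2\ell_{\max}<\xi\le 4S+2(\ell_{\max}-\ell_{\min})\quad ,\label{res2}
\end{gather}
where $C$ and $c$ are positive absolute constants. The first inequality says
that the interference correction, summed to all orders, is never positive. This
is not automatic: in multiterminal networks even the leading correction to a
transmission coefficient can have either sign\cite{TM}. Both ends of
(\ref{res2}) are of the right order. Thus additivity holds in general as an
upper bound, and only as an upper bound.

The wires and their weak disorder limit are described in Sect.~II. We derive
(\ref{res1}) in Sect.~III and (\ref{res2}) in Sect.~IV. In Sect.~V we return to
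the expression proposed in H for the average mean free path.

\section{CHANNEL MEAN FREE PATHS}

The amplitudes $\psi_\nu\in\mathbb C^N$ on slice $\nu$ of $N$ coupled chains
obey
\begin{equation}\label{schr}
-\psi_{\nu+1}-\psi_{\nu-1}+(H_\perp+\lambda V_\nu)\psi_\nu=E\psi_\nu\quad ,
\end{equation}
with $H_\perp$ and $V_\nu$ real and symmetric, and $V_\nu=0$ in the leads. In
the sample the $V_\nu$ are independent copies of a matrix $V$ whose entries
$V_{yy'}$, $y\le y'$, are independent, bounded and centred. We assume that the
matrix of variances $w_{yy'}=\langle V_{yy'}^2\rangle$ is positive
semidefinite. This is so for site disorder with any chain-dependent strength.
It also allows random interchain hoppings with
$\sum_{y'\ne y}w_{yy'}\le w_{yy}$, and the orthogonally invariant profile
$w_{yy'}=1+\delta_{yy'}$. We treat two kinds of cross section:
\begin{itemize}
\item[(a)] any $H_\perp$ with nondegenerate spectrum, for instance a strip;
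\item[(b)] a tube with odd $N$ and site disorder of unit variance.
\end{itemize}

Let $H_\perp\chi_i=\alpha_i\chi_i$, the normalized modes being real in case (a)
and plane waves in case (b). Channel $i$ is conducting if
$E=\alpha_i-2\cos k_i$ with $0<k_i<\pi$, and its velocity is $v_i=2\sin k_i$.
We abbreviate $n=N_c\ge1$. Each conducting channel has a right-moving state
$i$ and a time-reversed state $\bar\imath$, with $\chi_{\bar\imath}=\chi_i^*$.
Indices $a,b$ run over these $2n$ states. We write $s_a=\pm1$ for the direction
of motion, $s={\rm diag}(s_a)$, and $\theta_a=\pm k_i$ for the wavenumber. The
matrix elements of the disorder, the golden rule rates and the mean free paths
are
\begin{equation}\label{rates}
K_{ab}=-\frac{\chi_a^\dagger V\chi_b}{\sqrt{v_av_b}}\ ,\qquad
B_{ij}=\langle|K_{ij}|^2\rangle=\langle|K_{i\bar\jmath}|^2\rangle\ ,\qquad
\frac1{\ell_i}=2\sum_{j=1}^nB_{ij}\quad .
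\end{equation}
Lengths are measured in units of $\lambda^{-2}$ lattice spacings. We suppose
that every conducting channel is scattered, $B_{ii}>0$.

The property on which our bounds rest is that \emph{$B$ is positive
semidefinite}. In case (b), $B_{ij}=1/(Nv_iv_j)$. In case (a),
\begin{equation}
v_iv_jB_{ij}=\sum_{y,y'}w_{yy'}\chi_i(y)^2\chi_j(y')^2
+\sum_{y\ne y'}w_{yy'}\,\chi_i(y)\chi_i(y')\,\chi_j(y)\chi_j(y')\quad ,
\end{equation}
and both sums are positive semidefinite in $(i,j)$.

We exclude the channel thresholds. We also exclude the energies at which
$\sum_jm_jk_j\in2\pi\mathbb Z$ for integers with $0<\sum_j|m_j|\le4$, the sum
running over distinct wavenumbers. These energies are finite in number. Indeed
$\exp(i\sum m_jk_j)$ is an algebraic function of $E$. It is not constant, since
exactly one term of $\sum m_j\,dk_j/dE=\sum m_j/v_j$ diverges at the upper end
of the interval in which the channels involved are all conducting.

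The weak disorder limit of the transfer matrix is known\cite{MT,BD,SV}. We
rederive it, because we need it uniformly in the past of the wire. Expand
$(\psi_\nu,\psi_{\nu-1})$ in the growing ($u$), conducting ($c$) and decaying
($d$) solutions of the clean wire, the conducting ones being normalized to unit
current. The transfer matrix of a slice is then $T_0(1+\lambda P_\nu)$, where
$T_0={\rm diag}(T_u,T_c,T_d)$, $T_c={\rm diag}(e^{i\theta_a})$ and
$\|T_u^{-1}\|,\|T_d\|<1$. The matrix $P_\nu$ is linear in $V_\nu$, and
$P^{cc}=isK$.

Let $\mathcal U_\nu\subset\mathcal W_\nu$ be the images after $\nu$ slices of
the subspaces $u$ and $u\oplus c$. They are graphs over $u$ and $u\oplus c$.
Their slopes remain $O(\lambda)$, because $T_0$ contracts these slopes and each
slice perturbs them by $O(\lambda)$. Denote by $\mu_\nu$ the $u\to c$ block of
the first slope and by $\eta_\nu$ the $c\to d$ block of the second. A class in
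$\mathcal W_\nu/\mathcal U_\nu$ has a unique representative
$(0,z,\eta_\nu z)$. Apply one slice to it, and remove the $u$ component by
subtracting a vector of $\mathcal U$. Since
$\mu_\nu T_u=T_c(\mu_{\nu-1}+\lambda P_\nu^{cu})+O(\lambda^2)$, the vector $z$
is multiplied by
\begin{equation}\label{step}
G_\nu=T_c\left[1+i\lambda sK_\nu
+\lambda(P_\nu^{cd}\eta_{\nu-1}-\mu_{\nu-1}P_\nu^{uc})
-\lambda^2P_\nu^{cu}P_\nu^{uc}+O(\lambda^3)\right]\quad .
\end{equation}
A solution which is bounded in both leads has no $d$ component at the entrance
and no $u$ component at the exit. Hence $M_\nu=G_\nu\cdots G_1$ is the exact
transfer matrix of the sample. Each $G_\nu$ conserves the current
$z^\dagger sz$ and commutes with time reversal, $z_a\to z^*_{\bar a}$.

In the equation for $T_c^{-\nu}M_\nu$ the element $(a,b)$ of each perturbation
oscillates with frequency $\theta_b-\theta_a$. The covariance of $K_{ab}$ and
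$K^*_{a'b'}$ therefore survives averaging over $\nu$ only if
$\theta_b-\theta_a\equiv\theta_{b'}-\theta_{a'}$. At the allowed energies this
leaves three possibilities: $(a',b')=(a,b)$, or $(a',b')=(\bar b,\bar a)$, or
$a=b$ and $a'=b'$. In case (b) the transverse momenta $\pm q$ are degenerate,
but the covariance also requires $q_b-q_a\equiv q_{b'}-q_{a'}$ modulo $N$. As
$2q\equiv2q'$ implies $q\equiv q'$ for odd $N$, the same three possibilities
remain.

The third term in the bracket of (\ref{step}) is $O(\lambda^2)$ and has zero
mean given the past. Its sum over $O(\lambda^{-2})$ slices is thus $O(\lambda)$
in mean square. Of the mean of the fourth term only the diagonal survives. This
diagonal is imaginary, by current conservation and the identity $KsK=0$. The
same identity makes the It\^o and Stratonovich forms of the limit agree.

By the martingale central limit theorem the summed perturbations converge to a
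Brownian motion with drift. Their martingale parts have bounded variance and
their remaining parts have bounded variation. Under these conditions the
solutions of the linear equation which they drive also converge in
law\cite{KP}. The diagonal noise and the drift only rotate the phases of the
channels. They can be gauged away, since the off-diagonal noise is independent
of them and its law is invariant under such rotations.

Up to channel phases, the transfer matrix of $x/\lambda^2$ slices thus
converges in law to the solution of the Stratonovich equation
\begin{equation}\label{sde}
dM=is\,dK\circ M\ ,\qquad M(0)=1\ ,\qquad
dK=\begin{pmatrix}dA&dQ\\ dQ^*&dA^*\end{pmatrix}\quad .
\end{equation}
Here $A$ is Hermitian with zero diagonal, and $Q$ is symmetric. The $A_{ij}$
with $i<j$ and the $Q_{ij}$ with $i\le j$ are independent isotropic complex
Brownian motions of variance $B_{ij}$ per unit length. All the estimates are
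uniform in the initial slopes of order $\lambda$. The convergence therefore
holds for any segment of the wire, uniformly in the preceding disorder. By
(\ref{step}), $\langle\Tr M_\nu^\dagger M_\nu\rangle$ grows by at most a factor
$1+O(\lambda^2)$ per slice, so that averages of logarithms of norms converge as
well. The mean conductance converges because it is the average of a bounded
continuous function of $M$.

\section{CONDUCTANCE FORMULA}

We begin with the classical problem. Let $F$ be the matrix $B$ with its
diagonal set to zero, and put
\begin{equation}
\kappa_i=\sum_j(F_{ij}+B_{ij})=\frac1{\ell_i}-B_{ii}\ ,\qquad
\Omega=F-{\rm diag}(\kappa_i)=B-{\rm diag}(1/\ell_i)\quad .
\end{equation}
The left-moving intensities $\phi_i(x)$ and the right-moving intensities
$\rho_i(x)$ obey the Boltzmann equations
\begin{equation}\label{boltz}
-\phi'=\Omega\phi+B\rho\ ,\qquad \rho'=\Omega\rho+B\phi\ ,\qquad \rho(0)=0\quad ,
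\end{equation}
with $\phi(L)$ prescribed. The unique solution is given by the exit
probabilities of the classical random flight. It defines the classical
reflection matrix by $\rho(L)=R_B\,\phi(L)$.

For $\phi_i(L)=1$ the intensities are nonnegative, and the conserved current
$\sum_i(\phi_i-\rho_i)$ is $g_B$. From (\ref{boltz}) we get
$[\sum_i\ell_i(\phi_i+\rho_i)]'=g_B$. Left-right symmetry gives
$\rho_i(L)=1-\phi_i(0)$, so that $g_BL=2\sum_i\ell_i[1-\phi_i(0)]$. Since
$\sum_i\phi_i(0)=g_B$, it follows that
\begin{equation}\label{gB}
\frac{2S}{L+2\ell_{\max}}\le g_B(L)\le\frac{2S}{L+2\ell_{\min}}\quad .
\end{equation}

We turn to the quantum problem. Let $r=r^T$ be the reflection matrix of the
segment $[0,x]$ seen from the right, and let $t$ be its transmission matrix
from left to right. Then $g=\Tr tt^\dagger=n-\Tr rr^\dagger$. Equation
(\ref{sde}) gives, in It\^o form,
\begin{align}
dr_{ij}&=i(dQ+dA\,r+r\,dA^T+r\,dQ^*r)_{ij}
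-\left[\tfrac12(\kappa_i+\kappa_j)+F_{ij}\right]r_{ij}\,dx\quad ,\label{dr}\\
dt_{ij}&=i\left[(dA+r\,dQ^*)t\right]_{ij}-\tfrac12\kappa_it_{ij}\,dx\quad .
\label{dt}
\end{align}
The drifts come from $dA\,dA+dQ\,dQ^*={\rm diag}(\kappa_i)\,dx$ and
$(dA\,r\,dA^T)_{ij}=F_{ij}r_{ij}\,dx$. Moment equations for such processes have
been studied before\cite{MT,GS}. They do not close, but we shall not need to
close them.

Put $R_{ij}=|r_{ij}|^2$. In $|dr_{ij}|^2$ the terms containing $dQ$, $dA$ and
$dQ^*$ do not interfere with one another. The drift of $R_{ij}$ is therefore
\begin{equation}\label{dR}
B_{ij}+(FR)_{ij}+(FR)_{ji}+2\delta_{ij}(FR)_{ii}
+\frac{|(r\,dQ^*r)_{ij}|^2}{dx}-(\kappa_i+\kappa_j+2F_{ij})R_{ij}\quad .
\end{equation}
For a real vector $\phi$ let $W=r\,{\rm diag}(\phi)\,r^\dagger$, whose diagonal
is $R\phi$. The two pairings of the symmetric matrix $dQ$ give
\begin{equation}
\sum_{i,j}\phi_i\phi_j\frac{|(r\,dQ^*r)_{ij}|^2}{dx}
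=(R\phi)^TB\,(R\phi)+\sum_{i\ne j}B_{ij}|W_{ij}|^2\quad .
\end{equation}
It is the symmetry $r=r^T$ which places the same vector on both sides of $B$.
At fixed $\phi$, the drift of $\phi^TR\phi$ is then
\begin{gather}
\phi^TB\phi+2\phi^TR\,\Omega\phi+(R\phi)^TB\,(R\phi)+\mathcal I\quad ,
\label{drift}\\
\mathcal I=\sum_{i\ne j}B_{ij}\left[|W_{ij}|^2+R_{ij}(\phi_i-\phi_j)^2\right]
\ge0\quad .
\end{gather}

Now let $\phi(x)$ be the solution of (\ref{boltz}). Its dependence on $x$ adds
$2\phi^TR\phi'$ to (\ref{drift}), and this replaces the second term by
$-2(R\phi)^TB\rho$. On the other hand (\ref{boltz}) gives
$(\phi^T\rho)'=\phi^TB\phi-\rho^TB\rho$. The difference of the two expressions
completes the square. Integrating from $x=0$, where $R$ and $\rho$ vanish, we
obtain the exact formula
\begin{equation}\label{sos}
\phi(L)^T\left[\langle R(L)\rangle-R_B\right]\phi(L)
=\int_0^L\left\langle(R\phi-\rho)^TB\,(R\phi-\rho)+\mathcal I\right\rangle dx
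\quad .
\end{equation}

The right side is nonnegative because $B$ is positive semidefinite. So
$\langle R\rangle\ge R_B$ as quadratic forms. In particular the mean reflection
of each channel into itself is at least its classical value. For $\phi_i(L)=1$
the left side of (\ref{sos}) is $g_B-\langle g\rangle$, and with (\ref{gB}) we
find
\begin{equation}\label{ohm}
\langle g(L)\rangle\le g_B(L)\le\frac{2S}{L+2\ell_{\min}}\quad .
\end{equation}
The factor 2 is optimal. For the isotropic wire,
$B_{ij}\propto1+\delta_{ij}$, the ratio of the two extreme members tends to 1
as $n\to\infty$ at fixed $L/\ell_i$\cite{BBD}.

Since (\ref{ohm}) remains valid where $g$ is small, Thouless' argument can now
be completed. We use the fractional moment method\cite{AM}. As in
Ref.~\onlinecite{AENSS}, the Hilbert-Schmidt norm keeps the constants
independent of the number of channels.

Join two independent segments, with transmission matrices $t_1,t_2$ and
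conductances $g_1,g_2$. The law of each transfer matrix is invariant under
conjugation by $e^{i\vartheta s/2}$. Hence the total conductance has the law of
$\Tr tt^\dagger$ with
\begin{equation}
t=t_2(1-e^{i\vartheta}Z)^{-1}t_1\quad ,
\end{equation}
where $\vartheta$ is an independent uniform phase. The matrix $Z$ is the
product of the two reflection matrices facing the junction, and $\|Z\|<1$.
Current conservation gives $t_2^\dagger t_2\le1-Z^\dagger Z$ and
$t_1t_1^\dagger\le1-ZZ^\dagger$. Either inequality makes the following series
telescope:
\begin{equation}\label{min}
\langle g\rangle_\vartheta=\sum_{p\ge0}\|t_2Z^pt_1\|_{\rm HS}^2
\le\min(g_1,g_2)\quad .
\end{equation}

For a vector $e\ne0$ the function $f(\zeta)=e^\dagger(1-\zeta Z)^{-1}e$ has
positive real part on the closed unit disc. Thus
$|f|^{1/2}\le\sqrt2\,{\rm Re}\,f^{1/2}$, and the mean value property gives
$\langle|f|^{1/2}\rangle_\vartheta\le\sqrt2\,\|e\|$. For unit vectors $e_1,e_2$
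we apply polarization to the four vectors $e_2+i^pe_1$, whose squared norms add
up to 8. This yields
\begin{equation}\label{kolm}
\left\langle|e_2^\dagger(1-e^{i\vartheta}Z)^{-1}e_1|^{1/2}
\right\rangle_\vartheta\le4\quad .
\end{equation}
Let $z_1,z_2$ be independent standard complex Gaussian vectors. By concavity of
the fourth root, the Gaussian mean of $|z_2^\dagger tz_1|^{1/2}$ is at least
$\Gamma(5/4)^2g^{1/4}$. The means of $\|t_1z_1\|^{1/2}$ and
$\|t_2^\dagger z_2\|^{1/2}$ are at most $g_1^{1/4}$ and $g_2^{1/4}$. Since
$\Gamma(5/4)^2>4/5$, (\ref{kolm}) implies
$\langle g^{1/4}\rangle_\vartheta\le5(g_1g_2)^{1/4}$.

The quantity $5\langle g(L)^{1/4}\rangle$ is therefore submultiplicative in
$L$. By (\ref{ohm}) it is at most $1/2$ at $L_0=2\times10^4S$. For $L\ge2L_0$,
take $p=\lfloor L/2L_0\rfloor$ and cut the wire at $pL_0$. Using
$\min(g_1,g_2)\le g_1^{1/4}g_2^{3/4}$ in (\ref{min}), we get
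$\langle g(L)\rangle\le2^{-p}(4S/L)^{3/4}$. Together with (\ref{ohm}) for
$L<2L_0$, this proves
\begin{equation}\label{expo}
\langle g(L)\rangle\le C\,\frac SL\,e^{-cL/S}
\end{equation}
with absolute constants. The value of $c$ obtained in this way is very small.
For the decay of $\langle\ln g\rangle$ a different argument gives a nearly
optimal constant.

\section{LOCALIZATION LENGTH}

The singular values of $M(L)$ are $e^{\pm x_j}$, with
$0\le x_1\le\dots\le x_n$, and $g=\sum_j\cosh^{-2}x_j$\cite{Be}. The Lyapunov
exponents are $\gamma_j=\lim\langle x_j\rangle/L$. The localization length,
defined as in H, is given by
\begin{equation}
\frac1\xi=-\lim_{L\to\infty}\frac{\langle\ln g\rangle}{2L}=\gamma_1\quad .
\end{equation}

A lower bound on $\xi$ follows at once from (\ref{dt}). The process
$\zeta=e^{\kappa_ix/2}t_{ii}$ is a martingale with $\zeta(0)=1$ and
$(d\zeta)^2=0$. For $\delta>0$ the function $\ln(|\zeta|^2+\delta)$ is
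subharmonic, so its mean is nondecreasing in $x$. Letting $\delta\to0$ we find
$\langle\ln g\rangle\ge\langle\ln|t_{ii}|^2\rangle\ge-\kappa_iL$, whence
\begin{equation}\label{lower}
\xi\ge\max_i\frac2{\kappa_i}>2\ell_{\max}\quad .
\end{equation}

For the upper bound we study the sum of the $k$ largest exponents,
$\Gamma_k=\lim\langle\ln\|\wedge^kM\|\rangle/L$. Call a $2n\times k$ matrix
$\Psi$ of rank $k$ admissible if its columns are time-reversal invariant and
$\Psi^\dagger s\Psi=0$. This property is preserved by $M$. The polar
decomposition of $M$ shows that $\|\wedge^kM\|$ is attained on the volume
element of an admissible $\Psi$. We measure volumes with a weight $e^{-h_i}$ on
both states of channel $i$, the numbers $h_i$ being at our disposal:
\begin{equation}
f(\Psi)=\ln\det(\Psi^\dagger U\Psi)\ ,\qquad U={\rm diag}(u_a)\ ,\qquad
u_i=u_{\bar\imath}=e^{-h_i}\quad .
\end{equation}

Let $\mathcal Lf$ be the drift of $f(M\Psi)$. The martingale part of $f(M\Psi)$
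has variance $O(L)$. Moreover $\|\wedge^kM\|$ is comparable to the largest
expansion of finitely many admissible volume elements, chosen so as to span all
the others. For every $h$ we therefore have
\begin{equation}\label{sandwich}
\min_\Psi\mathcal Lf\le2\Gamma_k\le\max_\Psi\mathcal Lf\quad ,
\end{equation}
where $\Psi$ runs over the admissible matrices.

To calculate $\mathcal Lf$, let $\Pi$ be the orthogonal projector on the range
of $U^{1/2}\Psi$. Put $X=iU^{1/2}sKU^{-1/2}$ and $Y=X+X^\dagger$, where $K$ now
denotes the increment over unit length of the noise in (\ref{sde}). Expanding
$f(e^{isK}\Psi)$ to second order gives
\begin{equation}
\mathcal Lf=\left\langle{\rm Re}\Tr\Pi X^2+\Tr\Pi X^\dagger X
-\tfrac12\Tr(\Pi Y\Pi Y)\right\rangle\quad .
\end{equation}
We have $Y_{ab}=iy_{ab}K_{ab}$, with
$y_{ab}=s_a\sqrt{u_a/u_b}-s_b\sqrt{u_b/u_a}$. The element $K_{ab}$ has variance
$\sigma_{ab}$, say, and it pairs only with $K_{ba}$ and $K_{\bar a\bar b}$.
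These two coincide when $b=\bar a$. Time reversal implies
$\Pi_{\bar a\bar b}=\Pi_{ab}^*$. Hence
\begin{equation}\label{Lf0}
\mathcal Lf=\sum_{a,b}\sigma_{ab}\Big(\frac{u_b}{u_a}-s_as_b\Big)
\Pi_{aa}(1-\Pi_{bb})-\mathcal J\ ,\qquad
\mathcal J=\frac12\sum_{a,\,b\ne\bar a}\sigma_{ab}y_{ab}^2|\Pi_{b\bar a}|^2
\ge0\quad .
\end{equation}

Write $\Pi_{ii}=\Pi_{\bar\imath\bar\imath}=(1-d_i)/2$. The terms $a=b$ of the
first sum vanish, so we may put $\sigma_{ab}=B_{ij}$ for all four choices of
directions. The terms in $s_as_b$ then cancel, and the sum becomes
$\sum_{i,j}B_{ij}e^{h_i-h_j}(1-d_i)(1+d_j)$. For any vector $z$ we write
$z_{ij}=z_i-z_j$. Symmetrizing in $i$ and $j$, we arrive at
\begin{equation}\label{Lf}
\sum_{i,j}B_{ij}-\mathcal Lf=\sum_{i,j}B_{ij}\left[d_id_j+d_{ij}\sinh h_{ij}
-(1-d_id_j)(\cosh h_{ij}-1)\right]+\mathcal J\quad .
\end{equation}

Consider first $h=0$. The condition $\Psi^\dagger s\Psi=0$ then makes the
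$n\times n$ block $(2\Pi_{ij})$ a projector of rank $k$. For $k=n$ we get $d=0$
and $\mathcal J=0$, so that $\mathcal Lf$ is constant and
\begin{equation}\label{sum}
\Gamma_n=\frac12\sum_{i,j}B_{ij}=\sum_i\frac1{4\ell_i}\quad .
\end{equation}
For $k=n-1$ the $d_i$ form a probability vector, and the right side of
(\ref{Lf}) equals $\sum_{i,j}(2-\delta_{ij})B_{ij}d_id_j$. This is the
counterpart of the formula of Schulz-Baldes\cite{SB}. It yields
\begin{equation}\label{maxB}
\gamma_1\le\max_{i,j}B_{ij}\quad .
\end{equation}
It does not bound $\xi$ in terms of $S$, because the unknown weights $d_i$
might concentrate on the fastest channels. We shall choose $h$ so as to
penalize such a concentration.

Let $k=n-m$, with $1\le m\le n$. Clearly $d_i\le1$, and $\Tr\Pi=k$ gives
$\sum_id_i=m$. A vector $z$ in the range of $\Psi$ carries no current. So
$|z_a|^2$ is at most the total intensity moving in the opposite direction, and
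$z^\dagger Uz\ge(u_a+u_{\min})|z_a|^2$. Since $\Pi_{aa}$ is the maximum of
$u_a|z_a|^2/z^\dagger Uz$ over these vectors, we have
\begin{equation}\label{dlow}
d_i\ge-\tanh\frac{h_{\max}-h_{\min}}2\quad .
\end{equation}

Introduce the numbers $\Phi_i=m\ell_i/S$, the interval
$I=[\Phi_{\min},\Phi_{\max}]$ of length $\Delta$, and
\begin{equation}\label{eps}
\epsilon=\min\left\{1,\ \tfrac12\big(\sqrt{1+2\Delta}-1\big)\right\}\quad .
\end{equation}
Restrict $h$ to the cube $\mathcal H$ defined by $(1+\epsilon)h_i\in I$. Then
$d_i\ge-\epsilon$. This is immediate from (\ref{dlow}) if $\epsilon=1$, and
otherwise it follows from $\Delta=2\epsilon(1+\epsilon)$. Thus $d$ lies in the
compact convex set
$\mathcal D=\{d\in[-\epsilon,1]^n:\sum_id_i=m\}$, on which
$1-d_id_j\le1+\epsilon$. The right side of (\ref{Lf}) is consequently at least
\begin{equation}
\mathcal E(h,d)=d^TBd+\sum_{i,j}B_{ij}\left[d_{ij}\sinh h_{ij}
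-(1+\epsilon)(\cosh h_{ij}-1)\right]\quad .
\end{equation}

The function $\mathcal E$ is convex in $d$, because $B$ is positive
semidefinite. It is concave in $h$, because $|d_{ij}|\le1+\epsilon$. For a
continuous concave-convex function on compact convex sets the maximum and the
minimum may be interchanged\cite{Si}. From (\ref{sandwich}) and (\ref{sum}) we
therefore obtain
\begin{equation}\label{minimax}
2(\gamma_1+\dots+\gamma_m)=2(\Gamma_n-\Gamma_{n-m})
\ge\max_{h\in\mathcal H}\min_{d\in\mathcal D}\mathcal E
=\min_{d\in\mathcal D}\max_{h\in\mathcal H}\mathcal E\quad .
\end{equation}

We may now adapt $h$ to $d$. Let $p_i$ be the point of $I$ nearest to $d_i$,
let $q_i=d_i-p_i$, and take $h_i=p_i/(1+\epsilon)$. Then $h_{ij}d_{ij}\ge0$ and
$|d_{ij}|\ge(1+\epsilon)|h_{ij}|$. Comparison of the power series shows that
$y(\sinh y-y)\ge\cosh y-1-y^2/2$ for real $y$. It follows that
\begin{equation}
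d_{ij}\sinh h_{ij}-(1+\epsilon)(\cosh h_{ij}-1)
\ge d_{ij}h_{ij}-\frac{1+\epsilon}2h_{ij}^2
=\frac{d_{ij}^2-q_{ij}^2}{2(1+\epsilon)}\quad .
\end{equation}
By (\ref{rates}), every real vector $z$ satisfies
$z^TBz+\frac12\sum_{i,j}B_{ij}z_{ij}^2=\sum_iz_i^2/2\ell_i$. We apply this to
$d$ and to $q$, and drop the nonnegative terms $\epsilon\,d^TBd$ and $q^TBq$.
Since $\Phi_i\in I$, we also have $|q_i|\le|d_i-\Phi_i|$. Hence
\begin{equation}
(1+\epsilon)\,\mathcal E\ge\sum_i\frac{d_i^2-q_i^2}{2\ell_i}
\ge\sum_i\frac{2d_i\Phi_i-\Phi_i^2}{2\ell_i}=\frac{m^2}{2S}\quad .
\end{equation}
The unknown weights have disappeared. Substitution in (\ref{minimax}) gives
\begin{equation}\label{spectrum}
\gamma_1+\dots+\gamma_m\ge\frac{m^2}{4(1+\epsilon)S}\ge\frac{m^2}{8S}\ ,\qquad
m=1,\dots,n\quad .
\end{equation}
For $m=1$ we have $\Delta=(\ell_{\max}-\ell_{\min})/S<1$, and therefore
\begin{equation}\label{upper}
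\xi\le2S\left(1+\sqrt{1+2\Delta}\right)
\le\min\left\{4S+2(\ell_{\max}-\ell_{\min}),\ (2+2\sqrt3)S\right\}\quad .
\end{equation}
Together with (\ref{lower}), this proves (\ref{res2}).

It remains to check that these bounds apply to the lattice when the length
tends to infinity before $\lambda\to0$. In bases adapted to
$\mathcal U_\nu\subset\mathcal W_\nu$ the slice transfer matrices are block
triangular. The outer blocks expand and contract uniformly, and the middle
block $G_\nu$ is within $O(\lambda)$ of a unitary matrix. The exponents of
$M_\nu$ thus exist, and they are the $2n$ central Lyapunov exponents of
(\ref{schr}). Let $\Gamma_k(\lambda)$ be the sum of the $k$ largest of them,
per slice. Cut the wire into segments of $L/\lambda^2$ slices. The uniform
convergence established in Sect.~II gives, for every $L$,
\begin{equation}\label{blocks}
\min_\omega\frac{\langle\ln\|\wedge^kM(L)\,\omega\|\rangle}L
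\le\liminf_{\lambda\to0}\frac{\Gamma_k(\lambda)}{\lambda^2}
\le\limsup_{\lambda\to0}\frac{\Gamma_k(\lambda)}{\lambda^2}
\le\frac{\langle\ln\|\wedge^kM(L)\|\rangle}L\quad ,
\end{equation}
where $\omega$ runs over the admissible unit volume elements. The right member
tends to $\Gamma_k$ as $L\to\infty$. For $k=n$ the left member equals
$\Gamma_n$, because $\mathcal Lf$ is constant. Hence (\ref{spectrum}) holds for
the lower limits of the rescaled lattice sums, and (\ref{upper}) holds for
$\limsup_{\lambda\to0}\lambda^2\xi(\lambda)$.

Suppose in addition that the graph of the nonzero $B_{ij}$ is connected. The
noise in (\ref{sde}) then generates the whole real symplectic group, which acts
irreducibly on the span of the $\omega$. For an irreducible random product the
mean growth rate of a unit vector converges to the top exponent, uniformly in
the vector\cite{BL}. The left member of (\ref{blocks}) then tends to $\Gamma_k$
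for all $k$. So $\lambda^2\xi(\lambda)\to\xi$, and the lower bounds on $\xi$
carry over to the lattice as well.

\section{AVERAGE MEAN FREE PATH}

In terms of the average $\bar\ell=S/N_c$ introduced in H, (\ref{upper}) states
that $\xi<5.47\,N_c\bar\ell$ for all the wires of Sect.~II. For a single
conducting channel (\ref{sum}) gives $\xi=4\ell_1$, and (\ref{upper}) is an
equality. The best universal constant thus lies between 4 and $2+2\sqrt3$. We
have not determined whether the term $2(\ell_{\max}-\ell_{\min})$ can be
removed.

No reverse inequality of the form $\xi\ge{\rm const}\times N_c\bar\ell$ holds
in general. For uncoupled chains with distinct $\alpha_i$ and site disorder,
$B$ is diagonal and $\xi=4\ell_{\max}$, whatever the number of chains. This is
the case of equality in the first part of (\ref{lower}). A reverse inequality
needs mixing of the channels. For the strip with site disorder of unit variance,
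\begin{equation}
B_{ij}=\frac{1+\frac12\delta_{ij}+\frac12\delta_{i+j,N+1}}{(N+1)v_iv_j}\quad ,
\end{equation}
so that $S\le(N+1)v_{\max}^2/2$, and (\ref{maxB}) gives
$\xi\ge(v_{\min}/v_{\max})^2S$. The same bound holds for the tube, for which
$S=\frac N2\sum_iv_i/\sum_iv_i^{-1}$. The bound $8N$ of
Ref.~\onlinecite{SB} is the value which $4S$ would take if all velocities had
their maximum value 2. Unlike that bound, (\ref{upper}) shows that the weak
disorder localization length of these strips and tubes tends to zero at least
linearly in $v_{\min}$ when a conducting channel approaches its threshold.

Finally we consider the expression
$1/\bar\ell=\langle\Tr rr^\dagger\rangle/2L$, obtained in H by expanding in the
reflection coefficients. That expansion applies to wires shorter than the mean
free paths. From (\ref{dR}) and (\ref{sum}) we find
\begin{equation}
\lim_{L\to0}\frac{\langle\Tr rr^\dagger\rangle}{2L}=\sum_i\frac1{4\ell_i}
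=\gamma_1+\dots+\gamma_{N_c}\quad .
\end{equation}
Weak reflection thus measures the harmonic mean of the $\ell_i$. Twice this
harmonic mean is the maximum entropy mean free path,
$\lim_{L\to0}N_cL/\langle\Tr rr^\dagger\rangle$, in which the factor $N_c$ must
be kept. The length identified with $\xi$ in H is the inverse of the average
Lyapunov exponent, and so it is only a lower bound on $\xi$. The arithmetic
mean $\bar\ell$, which controls localization through (\ref{expo}) and
(\ref{upper}), is instead tied to the total reflection coefficient by
(\ref{ohm}):
\begin{equation}
\bar\ell\ge\frac{L+2\ell_{\min}}2
\left(1-\frac{\langle\Tr rr^\dagger\rangle}{N_c}\right)\quad .
\end{equation}
This relation holds for every number of channels, in the ballistic, metallic
and localized regimes alike.

\begin{thebibliography}{99}
\bibitem{H1} J. Heinrichs, arXiv:cond-mat/0206315 and arXiv:cond-mat/0303171.
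\bibitem{H} J. Heinrichs, \emph{Mean Free Path in Disordered Multichannel
Tight-binding Wires}, arXiv preprint (March 2007).
\bibitem{T} D. J. Thouless, Phys. Rev. Lett. \textbf{39}, 1167 (1977).
\bibitem{DMPK} O. N. Dorokhov, JETP Lett. \textbf{36}, 318 (1982); P. A. Mello,
P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) \textbf{181}, 290 (1988).
\bibitem{Be} C. W. J. Beenakker, Rev. Mod. Phys. \textbf{69}, 731 (1997).
\bibitem{BD} S. Bachmann and W. De Roeck, arXiv:0912.1574.
\bibitem{BBD} S. Bachmann, M. Butz and W. De Roeck, arXiv:1204.0823.
\bibitem{SB} H. Schulz-Baldes, Geom. Funct. Anal. \textbf{14}, 1089 (2004),
arXiv:math-ph/0405018.
\bibitem{RS} R. A. R\"omer and H. Schulz-Baldes, arXiv:0910.5808.
\bibitem{Y} J. Yin, arXiv:2611.09776, and the work of Drogin cited there.
\bibitem{G} A. Grabsch, arXiv:2611.34455.
\bibitem{TM} C. Texier and G. Montambaux, arXiv:cond-mat/0312060.
\bibitem{MT} P. A. Mello and S. Tomsovic, Phys. Rev. B \textbf{46}, 15963
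(1992).
\bibitem{SV} C. Sadel and B. Vir\'ag, Commun. Math. Phys. \textbf{343}, 881
(2016), where evanescent channels are included.
\bibitem{KP} T. G. Kurtz and P. Protter, Ann. Probab. \textbf{19}, 1035 (1991),
Sect. 5.
\bibitem{GS} J. Garnier and K. S{\o}lna, SIAM J. Appl. Math. \textbf{68}, 1574
(2008).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157},
245 (1993); M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark,
\emph{ibid.} \textbf{224}, 219 (2001).
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz,
Invent. Math. \textbf{163}, 343 (2006).
\bibitem{Si} M. Sion, Pacific J. Math. \textbf{8}, 171 (1958).
\bibitem{BL} H. Furstenberg and Y. Kifer, Israel J. Math. \textbf{46}, 12
(1983); P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with
Applications to Schr\"odinger Operators} (Birkh\"auser, Boston, 1985), Part A,
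Chap. III.
\end{thebibliography}

\end{document}
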